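\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\def\bC{\mathbb C}
\def\bK{\mathbb K}
\def\one{\mathbf 1}
\def\ep{\epsilon}

\title{Quasi-multipliers and Multipliers\\ beyond the $\sigma$-unital Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L.~G.~Brown proved that a $\sigma$-unital $C^*$-algebra satisfies $QM(A)=M(A)$ exactly when it is the direct sum of a dual algebra and a locally unital one. We replace $\sigma$-unitality by a local paracompactness condition, which is also necessary for such a decomposition, and we solve the corresponding problem for Hilbert $C^*$-bimodules, which Brown left open. With no hypothesis the picture is entirely different: every $C^*$-algebra is a full hereditary subalgebra of one with $QM(A)=M(A)$, and every Hilbert module over a unital $C^*$-algebra embeds in a self-dual Hilbert module over the same algebra.
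\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

For a $C^*$-algebra $A$, the left multipliers $LM(A)$, the right multipliers $RM(A)$ and the quasi-multipliers $QM(A)$ are the elements $T$ of $A^{**}$ which satisfy $TA\subset A$, $AT\subset A$ and $ATA\subset A$ respectively. The multiplier algebra is $M(A)=LM(A)\cap RM(A)$. See \cite[\S3.12]{P}, and see \cite{AP} for the connection with semicontinuity.

Following Brown \cite{B}, call $A$ \emph{locally unital} if it is the closure of a sum of ideals $J$, each of which admits $u\in A$ with $(\one-u)J=J(\one-u)=\{0\}$. The main result of \cite{B}, Theorem 2.4 there, says that a $\sigma$-unital $A$ has $QM(A)=M(A)$ if and only if it is the direct sum of a dual $C^*$-algebra and a locally unital one. Brown also asked when $QM(X)$ equals $LM(X)$, $RM(X)$ or $M(X)$ for an $A$--$B$ Hilbert $C^*$-bimodule $X$. He settled the case of imprimitivity bimodules and one further family of examples, but offered no conjecture in general.

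Our first result, Theorem 2.3, decides when $QM(X)=LM(X)$. It applies whenever $A$ is $\sigma$-unital, with $B$ and $X$ arbitrary, and in fact under a much weaker hypothesis. By symmetry it answers the other two bimodule questions as well. For $X=A$ it gives Theorem 2.5: an arbitrary $C^*$-algebra is the direct sum of a dual algebra and a locally unital one if and only if it is \emph{locally paracompact} and $QM(A)=M(A)$. The locally paracompact algebras include all $\sigma$-unital algebras, all commutative algebras, and the $C^*$-algebras of all locally compact groups.

One would like a structure theorem with no hypothesis at all. It is easy to see that Brown's statement itself will not do: the operators of separable range on a non-separable Hilbert space $H$ form an algebra with $QM(A)=M(A)=B(H)$. But one might hope that such exceptions are few. Our second result, Theorem 2.8, shows that they occur in \emph{every} Morita equivalence class of non-dual algebras. Moreover, the equality $QM(A)=M(A)$ is not determined by the Morita class, the density character and the separable subalgebras of $A$ taken together (Corollary 2.9). So we do not classify the remaining algebras with $QM(A)=M(A)$; we prove that no classification by such data exists. Brown's statement already fails at density $\aleph_1$, both for simple nuclear algebras and for subhomogeneous ones. No additional set-theoretic axioms are used.

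Theorem 2.8 comes from an embedding theorem for Hilbert modules, Theorem 2.7. Paschke \cite{Pa} embedded every Hilbert $B$-module in a self-dual module over $B^{**}$, and Lin \cite{L} showed that one can keep the coefficient algebra if it is monotone complete. Theorem 2.7 keeps the coefficient algebra for every unital $B$. Lin \cite{L}, in the countably generated case, and Frank \cite{F}, in general, showed that all bounded module operators on a full Hilbert module are adjointable if and only if it is orthogonally complemented in every Hilbert module containing it. Theorem 2.7 shows that every Hilbert module is contained in one of this kind. Particular non-separable algebras with very few multipliers were constructed earlier by Sakai \cite{S} and by Ghasemi and Koszmider \cite{GK}.

The proof of Theorem 2.3 owes its plan to \cite{B}. Lemmas 2.1 and 2.2 below adapt Lemmas 2.3 and 2.1 of that paper, and the sufficiency argument is essentially the one given there.

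\section{Preliminaries.}

Ideals are closed and two-sided, $[\,\cdot\,]$ denotes closed linear span, and $\bK$ is the algebra of compact operators on $\ell^2$. Approximate identities are increasing nets of positive contractions. For $b\ge0$ and $\ep>0$, $H(b,\ep)$ is the hereditary subalgebra generated by $(b-\ep)_+$.

A \emph{partition of unity} for $A$ is a family $(a_i)_{i\in\Gamma}$ in $A_+$ whose finite sums $u_\Phi=\sum_{i\in\Phi}a_i$ form an approximate identity. (Thus the elements $a_i^{1/2}$ form a standard normalized tight frame for the Hilbert module $A$; see \cite{FL}, and \cite{Fu} for non-$\sigma$-unital examples.) We call $A$ \emph{locally paracompact} if it is the closure of a sum of ideals $J$, for each of which there is an ideal $N$ such that $NJ=\{0\}$ and $A/N$ has a partition of unity. By \cite[Proposition 1.1]{B}, requiring $A/N$ to be unital instead gives exactly the locally unital algebras.

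\begin{prop}
\begin{itemize}
\item[(i)] Suppose that $1$ is the strict sum of mutually orthogonal projections $P_j\in M(A)$ with each $P_jAP_j$ $\sigma$-unital. Then $A$ has a partition of unity. In particular this holds if $A$ is $\sigma$-unital or dual.
\item[(ii)] If $D$ has a partition of unity, so does every full or reduced crossed product of $D$ by a locally compact group $G$.
\item[(iii)] If $D$ has a partition of unity, then $C_0(Y,D)$ is locally paracompact for every locally compact Hausdorff space $Y$.
\end{itemize}
\end{prop}

\begin{proof}
(i) In each corner take the successive differences of a sequential approximate identity, and put all these families together. The finite sums are contractions, and $u_\Phi a\to a$ for $a\in P_jA$. The sets $P_jA$ span a dense subspace.

(ii) Partitions of unity pass to quotients, so we consider full crossed products. First let $D=\bC$. Choose symmetric compact neighbourhoods $V_n$ of the identity with $V_{n+1}^2$ in the interior of $V_n$. Their intersection $K$ is a compact $G_\delta$ subgroup. The minimal central projections $z_\pi$ of $C^*(K)$, $\pi\in\widehat K$, give projections in $M(C^*(G))$ with strict sum $1$. The kernel $K_\pi$ of $\pi$ is a compact $G_\delta$ in $G$, so it has a decreasing countable base of neighbourhoods $U_n$. Take $f_n\in C_c(U_n)_+$ of integral $1$. For $a\in C^*(G)$ the continuous function $s\mapsto z_\pi\delta_sa$ equals $z_\pi a$ on $K_\pi$. Hence $z_\pi f_na\to z_\pi a$. With $c_n=z_\pi f_nz_\pi$ it follows that $\sum2^{-n}c_nc_n^*$ is strictly positive in $z_\pi C^*(G)z_\pi$, and (i) applies.

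In general let $(d_j)$ and $(a_i)$ be partitions of unity for $D$ and $C^*(G)$. Both algebras map non-degenerately into $M(D\rtimes G)$, and $d_j^{1/2}a_id_j^{1/2}\in D\rtimes G$. Summing strictly, first over $i$ and then over $j$, we see that these positive elements form a partition of unity.

(iii) For open $U$ with compact closure take $J=C_0(U,D)$ and $N=C_0(Y\setminus\overline U,D)$. The quotient by $N$ is $C(\overline U,D)$.
\end{proof}

Let $X$ be an $A$--$B$ Hilbert $C^*$-bimodule \cite{BMS}; neither inner product is assumed full. We compute in the bidual of the linking algebra, whose identity is $\one$. The inner products are then $xy^*\in A$ and $x^*y\in B$. An element $T$ of $X^{**}$ belongs to $LM(X)$, $RM(X)$ or $QM(X)$ if $TB\subset X$, $AT\subset X$ or $ATB\subset X$ respectively, and $M(X)=LM(X)\cap RM(X)$.

Call an ideal $J$ of $B$ \emph{covered} if $(\one-u)XJ=\{0\}$ for some $u\in A$. For $u\in A$ define the ideal
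\[
J(u)=[X^*(\one-u)^*(\one-u)X]\subset B .
\]

\begin{lem}
\begin{itemize}
\item[(i)] A hereditary subalgebra $H$ of $B$ satisfies $H\cap J(u)=\{0\}$ if and only if $(\one-u)XH=\{0\}$.
\item[(ii)] For $u,v\in A$ there is $w\in A$ with $J(w)\subset J(u)\cap J(v)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Both conditions are equivalent to $J(u)H=\{0\}$.

(ii) Define $w$ by $\one-w=(\one-u)(\one-v)$. Since $(\one-w)X\subset(\one-u)X$, we have $J(w)\subset J(u)$. The other inclusion follows by polarization from
\[
x^*(\one-w)^*(\one-w)x\le\|\one-u\|^2\,x^*(\one-v)^*(\one-v)x.\qedhere
\]
\end{proof}

A right Hilbert $B$-module $E$ will be regarded as a $K(E)$--$B$ bimodule, where $K(E)=[EE^*]$. If $E$ is a closed submodule of $F$, its linking algebra is a hereditary subalgebra of that of $F$. So $E^{**}$ is the weak$^*$ closure of $E$ in $F^{**}$, and products do not depend on which module is used to compute them. Note that
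\[
RM(E)=\{\xi\in E^{**}:E^*\xi\subset B\}.
\]
In particular $E^{**}\cap RM(F)\subset RM(E)$.

If $(k_\mu)$ is an approximate identity for $K(E)$, then $k_\mu\xi\to\xi$ weak$^*$ for all $\xi\in E^{**}$. So $\xi\in RM(E)$ is determined by the bounded module map $x\mapsto\xi^*x$ from $E$ to $B$. Every bounded module map $\varphi:E\to B$ arises in this way. Indeed, take each $k_\mu$ to be a finite sum $\sum x_iy_i^*$, and let $\xi$ be a weak$^*$ cluster point of the bounded net of vectors $\sum y_i\varphi(x_i)^*$, which represent the maps $\varphi\circ k_\mu$. Thus for unital $B$ the inclusion $RM(E)\subset LM(E)$ means that $E$ is self-dual. We will use the following consequence of \cite[Proposition 2.7 (ii), (iv)]{B}:
\begin{equation}\tag{$*$}
\text{if $E$ is full, then}\quad QM(K(E))=M(K(E))\iff RM(E)\subset LM(E).
\end{equation}

From now on $\kappa$ is an infinite cardinal such that $B$ has a dense subset of cardinality at most $\kappa$. Thus $|B|\le2^\kappa$. Part (i) of the next lemma is a familiar use of Dini's theorem, as in \cite{AP}.

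\begin{lem}
Let $E$ be a Hilbert $B$-module and $\xi\in RM(E)$.
\begin{itemize}
\item[(i)] If $\xi^*\xi B\subset B$, then $\xi\in LM(E)$.
\item[(ii)] There is a closed submodule $E'$ of $E$, generated by at most $\kappa$ elements, with $\xi\in(E')^{**}$.
\end{itemize}
Moreover $|RM(E)|\le(|E|+2)^\kappa$.
\end{lem}

\begin{proof}
Let $(k_\mu)$ be an approximate identity for $K(E)$. Then $k_\mu\xi\in E$, and the elements $\xi^*k_\mu\xi$ lie in $B$ and increase to $\xi^*\xi$.

(i) For $b\in B$, Dini's theorem on the quasi-state space of $B$ shows that $b^*\xi^*k_\mu\xi b\to b^*\xi^*\xi b$ in norm. Hence $\|\xi b-k_\mu\xi b\|^2\le\|b^*\xi^*(\one-k_\mu)\xi b\|\to0$, and $\xi b\in E$.

(ii) Choose at most $\kappa$ indices for which the elements $\xi^*k_\mu\xi$ are norm dense in the set of all of them. There is a submodule $E'$, generated by at most $\kappa$ elements, such that $K(E')$ contains the chosen $k_\mu$. Let $p$ be the open projection of $K(E')$. Then $\xi^*k_\mu\xi\le\xi^*p\xi$ for the chosen indices, and by density for all indices. So $\xi^*\xi\le\xi^*p\xi$, that is, $\xi=p\xi$. Therefore $\xi$ is in the weak$^*$ closure of $K(E')\xi$, which is a subset of $E'$.

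Finally, $\xi$ is determined by a generating family $(x_i)_{i<\kappa}$ for $E'$ together with the family $(\xi^*x_i)_{i<\kappa}$ in $B$. This gives the bound.
\end{proof}

\section{Results and Concluding Remarks.}

Until the end of the proof of Theorem 2.3, $X$ is an $A$--$B$ Hilbert $C^*$-bimodule. Call a hereditary subalgebra $H$ of $B$ \emph{large} if $H\cap J(u)$ is infinite dimensional for every $u\in A$.

\begin{lem}
If $H$ is large and $u\in A$, then $H$ contains orthogonal hereditary subalgebras $H'$ and $H''$ such that $H'\cap J(u)\ne\{0\}$ and $H''$ is large.
\end{lem}

\begin{proof}
Put $D=H\cap J(u)$. Suppose first that for some $w\in A$ the ideal $D\cap J(w)$ is not essential in $D$. Let $H''=D\cap J(w)$, and let $H'$ be its annihilator in $D$. Then $H'\neq\{0\}$, and $H''$ is large by Lemma 1.2(ii).

Suppose instead that all the ideals $D\cap J(w)$ are essential in $D$. Being infinite dimensional, $D$ contains mutually orthogonal non-zero hereditary subalgebras $D_0,D_1,\dots$ \cite[Lemma 1.5]{B}. Let $H'=D_0$, and let $H''$ be the hereditary subalgebra generated by $D_1,D_2,\dots$. Every $J(w)$ meets every $D_k$ non-trivially, so $H''$ is large.
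\end{proof}

\begin{lem}
If $A$ has a partition of unity and $H(b,\ep)$ is large for some $b\in B_+$ and $\ep>0$, then $RM(X)\not\subset LM(X)$.
\end{lem}

\begin{proof}
Let $u_\Phi$ be the finite sums of the partition of unity. Start with $H_1=H(b,\ep)$ and $\Phi_1=\emptyset$. Given a large $H_n$ and a finite set $\Phi_n$, define $v\in A$ by $\one-v=(\one-2u_{\Phi_n})_+$. Lemma 2.1 gives orthogonal hereditary subalgebras $H_n'$ and $H_{n+1}$ of $H_n$, with $H_{n+1}$ large and $H_n'\cap J(v)\ne\{0\}$. By Lemma 1.2(i) there is $y_n\in(\one-v)XH_n'$ of norm $1$. Since $y_n=\chi_{[0,1/2)}(u_{\Phi_n})y_n$, we have $\|u_{\Phi_n}y_n\|\le\frac12$. Choose a finite $\Phi_{n+1}\supset\Phi_n$ with $\|u_{\Phi_{n+1}}y_n\|\ge\frac34$, and set
\[
d_n=u_{\Phi_{n+1}}-u_{\Phi_n},\qquad x_n=d_ny_n .
\]
Then $\frac14\le\|x_n\|\le1$ and $x_nx_n^*\le d_n^2\le d_n$. The $H_n'$ are mutually orthogonal, so $x_mx_n^*=0$ for $m\ne n$. Hence for every finite set $S$ of indices
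\[
\Big(\sum_{n\in S}x_n\Big)\Big(\sum_{n\in S}x_n\Big)^*\le\sum_{n\in S}d_n\le\one .
\]
Let $T\in X^{**}$ be a weak$^*$ cluster point of the partial sums of $\sum x_n$.

Fix $a\in A$. A finite set $\Phi$ meets only finitely many of the disjoint sets $\Phi_{n+1}\setminus\Phi_n$. So if $\min S$ is large enough, $\sum_{n\in S}d_n\le\one-u_\Phi$, and
\[
\Big\|a\sum_{n\in S}x_n\Big\|^2\le\|a(\one-u_\Phi)a^*\| .
\]
The right side is arbitrarily small for suitable $\Phi$. Therefore $\sum ax_n$ converges in norm, and its sum is $aT$. Thus $T\in RM(X)$.

Since $Tx_n^*=x_nx_n^*$, for every $a\in A$ and every $n$ we have
\[
\tfrac1{16}\le\|Tx_n^*\|\le\|T-aT\|+\|ax_n\| .
\]
As $ax_n\to0$, it follows that $\|T-aT\|\ge\frac1{16}$ for all $a\in A$, so $T\notin X$. But $T=Tf(b)$ if $f$ is continuous, $f(0)=0$ and $f=1$ on $[\ep,\infty)$. Hence $T\notin LM(X)$.
\end{proof}

\begin{thm}
Let $X$ be an $A$--$B$ Hilbert $C^*$-bimodule. Assume that $A$ has a partition of unity (for example, that $A$ is $\sigma$-unital), or more generally that
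\begin{itemize}
\item[(P)] $B$ is the closure of a sum of ideals $J$, for each of which there is an ideal $N$ of $A$ such that $NXJ=\{0\}$ and $A/N$ has a partition of unity.
\end{itemize}
Then $QM(X)=LM(X)$ if and only if $B=B_0\oplus B_1$, where $B_0$ is dual and $B_1$ is the closure of a sum of covered ideals. The ``if'' part holds without (P).
\end{thm}

\begin{proof}
Suppose that $B$ has this form, and let $T\in QM(X)$. If $(\one-u)XJ=\{0\}$, then $(\one-u)X^{**}J=\{0\}$, so $Tb=uTb\in X$ for $b\in J$. If $r$ is a minimal projection of $B_0$, then $rBr=\bC r$, so $Xr$ is a Hilbert space. Being reflexive, it is weak$^*$ closed in $X^{**}$, whence $Tr\in X^{**}r=Xr$. The elements $b$ and $r$ just considered span a dense subspace of $B$, so $T\in LM(X)$.

Conversely, suppose that $QM(X)=LM(X)$. Let $B_1$ be the closure of the sum of all covered ideals, and let $B_0$ be the closure of the sum of those elementary ideals of $B$ which are not contained in $B_1$. Elementary algebras are simple, so $B_0$ is dual and $B_0B_1=\{0\}$. It suffices to show that $H=H(b,\ep)$ lies in $B_0+B_1$ whenever $J$ is as in (P), $b\in J_+$ and $\ep>0$.

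Let $N$ correspond to $J$, and let $Y=[XJ]$. The ideal $[YY^*]$ of $A$ is orthogonal to $N$, so $Y$ is an $(A/N)$--$B$ Hilbert $C^*$-bimodule. If $T\in RM(Y)$, then $T\in RM(X)\subset LM(X)$, and so $TB\subset X\cap Y^{**}=Y$. Thus $RM(Y)\subset LM(Y)$. By Lemma 2.2, applied to $Y$, there is $u\in A$ such that
\[
H'=H\cap[Y^*(\one-u)^*(\one-u)Y]
\]
is finite dimensional. As $H'$ is a unital ideal of $H$, we can write $H=H'\oplus H''$.

Now $H'$ is a finite dimensional hereditary subalgebra of $B$. So it is spanned by projections $r$ with $rBr=\bC r$, and each of these generates an elementary ideal. Hence $H'\subset B_0+B_1$. Lemma 1.2(i) gives $(\one-u)YH''=\{0\}$. Since $H''\subset J$, we have $[XH'']=[YH'']$. Therefore the ideal generated by $H''$ is covered, and $H''\subset B_1$.
\end{proof}

Applying the theorem to the $B$--$A$ bimodule $X^*$ decides when $QM(X)=RM(X)$. The two statements together give:

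\begin{cor}
Suppose that $A$ and $B$ have partitions of unity, for example that they are $\sigma$-unital. Then $QM(X)=M(X)$ if and only if $A=A_0\oplus A_1$ and $B=B_0\oplus B_1$, where $A_0$ and $B_0$ are dual and:
\begin{itemize}
\item[(i)] $A_1$ is the closure of a sum of ideals $I$, each with $IX(\one-v)=\{0\}$ for some $v\in B$;
\item[(ii)] $B_1$ is the closure of a sum of ideals $J$, each with $(\one-u)XJ=\{0\}$ for some $u\in A$.
\end{itemize}
\end{cor}

For instance, let $X=K(H_2,H_1)\neq\{0\}$, with $K(H_1)\subset A\subset B(H_1)$ and $K(H_2)\subset B\subset B(H_2)$, and let $A$ be $\sigma$-unital. Then $B$ is primitive, so it must equal $B_0$ or $B_1$. Theorem 2.3 says that $QM(X)=LM(X)$ if and only if $B=K(H_2)$ or $1\in A$. This is the answer found in \cite[Example 2.8]{B} for separable $H_i$ and $\sigma$-unital $B$.

\begin{thm}
For an arbitrary $C^*$-algebra $A$ the following are equivalent.
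\begin{itemize}
\item[(i)] $A$ is the direct sum of a dual $C^*$-algebra and a locally unital $C^*$-algebra.
\item[(ii)] $A$ is locally paracompact and $QM(A)=M(A)$.
\end{itemize}
\end{thm}

\begin{proof}
Take $X=B=A$. Then (P) says that $A$ is locally paracompact. Since $QM(A)$ is self-adjoint, $QM(A)=LM(A)$ is equivalent to $QM(A)=M(A)$. An ideal $J$ is covered when $(\one-u)J=\{0\}$ for some $u\in A$. Replacing $u$ by the self-adjoint element $u+u^*-u^*u$, we also get $J(\one-u)=\{0\}$, and $u$ may be cut down to any direct summand containing $J$. So the decomposition in Theorem 2.3 is exactly the one in (i). It remains to note that (i) implies local paracompactness. This follows from Proposition 1.1(i) for the dual summand and from \cite[Proposition 1.1]{B} for the other.
\end{proof}

By Proposition 1.1, Brown's criterion is therefore valid for $C^*(G)$ and $C^*_r(G)$ for every locally compact group $G$, and for all crossed products of $\sigma$-unital algebras.

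We turn to the general case. The idea is to enlarge a Hilbert module until none of its non-adjointable functionals remains $B$-valued.

\begin{lem}
Every Hilbert $B$-module $E$ is a closed submodule of a Hilbert $B$-module $E^+$ such that
\[
E^{**}\cap RM(E^+)\subset LM(E)\qquad\text{and}\qquad|E^+|\le(|E|+2)^\kappa .
\]
\end{lem}

\begin{proof}
Let $\lambda=(|E|+2)^\kappa$. By Lemma 1.3 we can list the unit ball of $RM(E)$ as $(\xi_\beta)_{\beta<\lambda}$, possibly with repetitions. We define an increasing chain $(G_\beta)_{\beta\le\lambda}$ of Hilbert $B$-modules. Let $G_0=E$, and at limit ordinals take the completion of the union. Given $G_\beta$, write $\xi=\xi_\beta\in E^{**}\subset G_\beta^{**}$. If $\xi\notin RM(G_\beta)$, put $G_{\beta+1}=G_\beta$. If $\xi\in RM(G_\beta)$, define a form on the right $B$-module $G_\beta\times B$ by
\begin{align*}
\langle(x,b),(y,c)\rangle&=(x+\xi b)^*(y+\xi c)+b^*(\one-\xi^*\xi)c\\
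&=x^*y+x^*\xi c+b^*\xi^*y+b^*c .
\end{align*}
The first expression shows that the form is positive, and the second that it is $B$-valued. Let $G_{\beta+1}$ be the Hausdorff completion. It contains $G_\beta$ isometrically as the image of $G_\beta\times\{0\}$. The image $z_c$ of $(0,c)$ satisfies $x^*z_c=x^*\xi c$ for all $x\in E$. Letting $x$ tend weak$^*$ to $\xi$, we obtain
\[
\xi^*z_c=\xi^*\xi c\qquad(c\in B).
\]

Put $E^+=G_\lambda$. Since $|B|\le\lambda=\lambda^{\aleph_0}$, each $G_\beta$ has cardinality at most $\lambda$. Let $\xi\in E^{**}\cap RM(E^+)$ with $\|\xi\|\le1$. Then $\xi\in RM(E)$, so $\xi=\xi_\beta$ for some $\beta$. Also $\xi\in RM(G_\beta)$, so the elements $z_c$ were adjoined at step $\beta$. They lie in $E^+$, and hence $\xi^*\xi c=\xi^*z_c\in B$ for all $c\in B$. By Lemma 1.3(i), $\xi\in LM(E)$.
\end{proof}

\begin{thm}
Let $B$ be any $C^*$-algebra. Every Hilbert $B$-module $E$ is a closed submodule of a Hilbert $B$-module $F$ such that:
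\begin{itemize}
\item[(i)] $RM(F)\subset LM(F)$; in particular $F$ is self-dual if $B$ is unital;
\item[(ii)] every countable subset of $F$ lies in a submodule isomorphic to $\ell^2(B)$;
\item[(iii)] $|F|\le(|E|+2)^\kappa$.
\end{itemize}
\end{thm}

\begin{proof}
Define $E_\alpha$ for $\alpha<\kappa^+$ by $E_0=E$ and $E_{\alpha+1}=(E_\alpha)^+\oplus\ell^2(B)$, taking the completion of the union at limit ordinals. Let $F=\bigcup E_\alpha$. Since $\kappa^+$ is regular, every subset of $F$ of cardinality at most $\kappa$ lies in some $E_\alpha$. In particular $F$ is complete. The cardinal $\lambda=(|E|+2)^\kappa$ satisfies $\lambda^\kappa=\lambda\ge\kappa^+$, so (iii) follows by induction.

Let $\xi\in RM(F)$. By Lemma 1.3(ii), $\xi\in E_\alpha^{**}$ for some $\alpha$. Since $(E_\alpha)^+\subset F$, we have $\xi\in RM((E_\alpha)^+)$. Lemma 2.6 now gives $\xi B\subset E_\alpha\subset F$. This proves (i).

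A countable subset of $F$ lies in a countably generated submodule $E'$ of some $E_\alpha$. Then $E'\oplus\ell^2(B)\subset E_{\alpha+1}$, and $E'\oplus\ell^2(B)\cong\ell^2(B)$ by Kasparov's stabilization theorem \cite{K}. This proves (ii).
\end{proof}

\begin{thm}
Every $C^*$-algebra $B$ is a full hereditary subalgebra of a $C^*$-algebra $A$ with
\[
QM(A)=M(A).
\]
One can arrange that $|A|\le2^\kappa$ and that every countable subset of $A$ lies in a full hereditary subalgebra isomorphic to $B\otimes\bK$. Unless $B$ is dual, $A$ is then not the direct sum of a dual algebra and a locally unital algebra.
\end{thm}

\begin{proof}
Apply Theorem 2.7 to $E=B$, and let $A=K(F)$. Then $|A|\le2^\kappa$, and $QM(A)=M(A)$ by $(*)$. For every full submodule $E'$ of $F$, the algebra $K(E')$ is a full hereditary subalgebra of $A$. Taking $E'=B$ gives the copy of $B$. Taking the submodules in Theorem 2.7(ii) gives the copies of $B\otimes\bK$.

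Suppose that $J$ is a non-zero ideal of $A$, that $u\in A$, and that $(\one-u)J=\{0\}$. Choose a full hereditary subalgebra $H\cong B\otimes\bK$ containing $u$, and a non-zero $x\in J\cap H$. If $s\in M(H)$ is the unilateral shift in the second tensor factor, then $us^n\to0$ and $s^nx\in J$. Hence
\[
\|x\|=\|s^nx\|=\|us^nx\|\to0,
\]
a contradiction. So $A$ has no non-zero locally unital direct summand. Finally, if $A$ is dual, then so is its subalgebra $B$.
\end{proof}

\begin{cor}
Let $B$ be separable and not dual. There are $C^*$-algebras $A$ and $A'$, both Morita equivalent to $B$ and of the same density character, at most $2^{\aleph_0}$, which have up to isomorphism the same separable subalgebras and the same separable hereditary subalgebras, but
\[
QM(A)=M(A),\qquad QM(A')\ne M(A').
\]
\end{cor}

\begin{proof}
Take $A$ from Theorem 2.8, and let $A'=B\otimes K(\ell^2(\Gamma))$, where $|\Gamma|$ is the density character of $A$. In both algebras every countable subset lies in a full hereditary copy of $B\otimes\bK$. So the separable (hereditary) subalgebras of each are those of $B\otimes\bK$. By the last paragraph of the preceding proof, $A'$ does not satisfy Theorem 2.5(i). But it has a partition of unity by Proposition 1.1(i), so $QM(A')\ne M(A')$.
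\end{proof}

We close with two examples showing that the hypothesis in Brown's theorem cannot be relaxed to density $\aleph_1$, even within very restricted classes of algebras.

\begin{example}
Let $B$ be the Cuntz algebra $\mathcal O_2$. Every countably generated Hilbert $B$-module embeds in $\ell^2(B)$ by \cite{K}. In turn $\ell^2(B)$ embeds as a proper submodule of $B$, by means of a sequence of isometries with orthogonal ranges. So there is a strictly increasing chain $(E_\alpha)_{\alpha<\omega_1}$ of Hilbert $B$-modules, each isomorphic to $B$. Let $F$ be its union. By Lemma 1.3(ii), each $\xi\in RM(F)$ lies in some $E_\alpha^{**}$, and hence in $RM(E_\alpha)=E_\alpha$. By $(*)$, the algebra $A=K(F)$ has $QM(A)=M(A)$. It is simple, nuclear, non-elementary and of density $\aleph_1$. It is not unital, since an identity would lie in some $K(E_\alpha)$ and force $F=E_\alpha$.
\end{example}

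\begin{example}
A family of sets $S_\alpha\subset\alpha$, $\alpha<\omega_1$, is \emph{coherent} if $S_\alpha\triangle(S_\beta\cap\alpha)$ is finite whenever $\alpha<\beta$. It is \emph{trivial} if there is $S\subset\omega_1$ with every $S_\alpha\triangle(S\cap\alpha)$ finite. Non-trivial coherent families are classical, and their interpretation as \v Cech cocycles on $\omega_1$ is developed in \cite{BL}. To obtain one, take injections $e_\alpha:\alpha\to\omega$, any two of which differ at only finitely many points of their common domain \cite[Chapter II, \S5]{Ku}, and let
\[
S_\alpha=\alpha\cap\{\omega\eta+e_\alpha(\eta):\eta<\alpha\}.
\]
A trivializing $S$ would have finite intersection with each set $\{\omega\eta+k:\eta<\omega_1\}$, $k<\omega$, and so would be countable. This is impossible, because $S_\alpha$ is cofinal in $\alpha$ whenever $\alpha=\omega\alpha$.

Given any coherent family, the locally constant functions
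\[
c_{\alpha\beta}(\eta)=(-1)^{|(S_\alpha\triangle S_\beta)\cap\eta|},\qquad\eta\le\min(\alpha,\beta),
\]
form a cocycle for the open cover $\{[0,\alpha]\}$ of $\omega_1$. They define a Hermitian line bundle, whose continuous sections are the families $s_\alpha\in C([0,\alpha])$ with $s_\beta=c_{\alpha\beta}s_\alpha$. The sections vanishing at infinity form a Hilbert module $E$ over $B=C([0,\omega_1])$, and $RM(E)$ is the space of all bounded continuous sections. Let $A=K(B\oplus E)$. We claim that
\[
QM(A)=M(A)\iff\text{the family $(S_\alpha)$ is non-trivial.}
\]
By $(*)$, the left side holds exactly when every bounded continuous section vanishes at infinity.

If $S$ trivializes the family, then $s_\alpha(\eta)=(-1)^{|(S\triangle S_\alpha)\cap\eta|}$ is a section of modulus one. Conversely, let $s$ be a continuous section which does not vanish at infinity. The functions $s_\alpha^2$ combine to a continuous function on $\omega_1$, which is therefore a non-zero constant on some tail $[\gamma,\omega_1)$. For $\alpha\ge\gamma$ the continuous function $s_\alpha$ takes at most two values on $[\gamma,\alpha]$, so the set
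\[
D_\alpha=\{\eta\in[\gamma,\alpha):s_\alpha(\eta+1)=-s_\alpha(\eta)\}
\]
is finite. For $\gamma\le\eta<\alpha<\beta$, the transition rule shows that $\eta\in D_\alpha\triangle D_\beta$ if and only if $\eta\in S_\alpha\triangle S_\beta$. Hence the sets $(S_\alpha\triangle D_\alpha)\cap[\gamma,\alpha)$ are the initial segments of a single set $S'$, and $S'\cup S_\gamma$ trivializes the family. This proves the claim.

The algebra $A$ has density $\aleph_1$, its irreducible representations have dimension at most $2$, and its primitive ideal space is the compact Hausdorff space $[0,\omega_1]$. It is not unital, because it has $K(E)=C_0(\omega_1)$ as a corner. So it is not locally unital: a locally unital algebra with compact primitive ideal space is unital \cite[Proposition 1.3]{B}. Any dual summand of $A$ is a sum of matrix algebras, and hence locally unital. So $A$ does not satisfy Theorem 2.5(i). Thus Brown's criterion fails for a $2$-subhomogeneous algebra, and in this class the equality $QM(A)=M(A)$ already detects the non-triviality of a coherent family on $\omega_1$.
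\end{example}

\end{document}
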